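\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\complex}{{\mathbb C}}
\newcommand{\SYS}{\mathfrak S}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title[Quadratic involutions and Legendre polynomials]
{Quadratic involutions \\ and \\ Legendre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{12cm}{\small
{\sc Abstract:}
Abdesselam and Chipalkatti classified the involutions of the space of binary
$d$-ics which are obtained by transvecting with powers of a quadratic form. We
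give a short proof of their theorem, including its explicit formula. For the
quadratic $x_1x_2$ the transvectants are diagonal operators, and Rodrigues'
formula identifies them with the Legendre polynomials. The classification then
follows from the parity of these polynomials, and the formula from their
orthogonality.}
\end{center}

\bigskip

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A binary quadratic $Q$ with distinct roots determines an involution of the
projective line, and hence one of the space of binary $d$-ics. Abdesselam and
Chipalkatti~\cite{AC} expanded the latter into transvectants with powers of
$Q$, and asked which other choices of coefficients in this expansion give
involutions. Their main theorem lists all such choices in terms of sequences of
signs. The purpose of this paper is to prove it by a change of basis among
polynomials in one variable.

We first fix notation and set up the problem. An outline of the argument, and
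its relation to earlier work, will be found in \S\ref{summary}; the theorem
itself is stated in \S\ref{signs}. For background, see~\cite{GY,Olver} on binary
forms and~\cite{AAR} on special functions.

\subsection{Transvectants}
Let $S_m$ be the space of complex forms of order $m$ in $x_1,x_2$, and write
$\partial_i=\partial/\partial x_i$. For $F\in S_m$, $G\in S_{m'}$ and
$0\le k\le\min(m,m')$, the $k$-th transvectant is
\begin{equation}\label{transv}
(F,G)_k=\frac{(m-k)!\,(m'-k)!}{m!\;m'!}\sum_{i=0}^k(-1)^i\binom ki\,
(\partial_1^{k-i}\partial_2^{i}F)\,(\partial_1^{i}\partial_2^{k-i}G).
\end{equation}
It is $SL_2$-equivariant, and $(G,F)_k=(-1)^k(F,G)_k$. If $u=u_1x_1+u_2x_2$ is
a linear form, then the binomial theorem gives
\begin{equation}\label{power}
(u^m,G)_k=\frac{(m'-k)!}{m'!}\;u^{m-k}\,(u_1\partial_2-u_2\partial_1)^k\,G .
\end{equation}

\subsection{Legendre polynomials}
These are defined by Rodrigues' formula
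\[ L_k(\xi)=\frac{1}{2^k\,k!}\,\frac{d^k}{d\xi^k}\,(\xi^2-1)^k . \]
Thus $L_k$ has degree $k$, and $L_k(-\xi)=(-1)^kL_k(\xi)$. They are orthogonal
for the pairing $\langle f_1,f_2\rangle=\frac12\int_{-1}^1f_1f_2\,d\xi$, with
$\langle L_k,L_k\rangle=1/(2k+1)$. By orthogonality and parity,
$\langle\xi^r,L_k\rangle=0$ unless $r=k+2h$ for an integer $h\ge0$. In that
case, integrating by parts $k$ times leaves a beta integral:
\begin{equation}\label{moment}
\langle\xi^r,L_k\rangle
=\frac{1}{2^k}\binom rk\int_0^1\xi^{2h}(1-\xi^2)^k\,d\xi
=\frac{2^k\;r!\,(k+h)!}{h!\,(r+k+1)!}\,.
\end{equation}

\section{The system $\SYS(d)$}

\subsection{}
Fix an order $d$, and let $n=\lfloor d/2\rfloor$. For $Q\in S_2$ put
$\Delta=-2\,(Q,Q)_2$, which equals $1$ when $Q=x_1x_2$. To a vector
$z=(z_0,\dots,z_n)\in\complex^{n+1}$ we attach the operator
\[ \sigma_{Q,z}(F)=\sum_{i=0}^n z_i\,\Delta^i\,(Q^{d-2i},F)_{d-2i}
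\qquad(F\in S_d). \]
Its square is governed by the following expansion, which will be established in
\S\ref{expansion.proof}.

\begin{Proposition}\label{expansion.prop}\sl
For $0\le i,j\le n$, there are unique constants $\alpha_{i,j}^{(t)}$ such that
\begin{equation}\label{expansion}
(Q^{d-2j},(Q^{d-2i},F)_{d-2i})_{d-2j}
=\sum_{t=0,2,\dots,2n}\alpha_{i,j}^{(t)}\,\Delta^{d-i-j-\frac t2}\,(Q^t,F)_t
\end{equation}
for all $F\in S_d$ and all $Q$ with $\Delta\neq0$.
\end{Proposition}

Following~\cite[\S2]{AC}, we call $z$ an {\sl involutor} if it solves the system
\[ \SYS(d):\qquad
\sum_{0\le i,j\le n}\alpha_{i,j}^{(t)}\,z_iz_j=\delta_{t,0}
\qquad(t=0,2,\dots,2n). \]
By (\ref{expansion}), an involutor satisfies $\sigma_{Q,z}^2(F)=\Delta^dF$ when
$\Delta\neq 0$, and hence for all $Q$ by continuity.

\subsection{A summary of results}\label{summary}
Theorem~\ref{main} below is~\cite[Theorem 3.2]{AC}. The original proof, which is
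the only one known to us, occupies \S6 and \S8 of that paper. It uses a
graphical calculus to pass among six bases of two spaces of equivariant maps.
Our proof is contained in \S\ref{proof}. Its one step of substance is to
evaluate $(Q^k,F)_k$ at $Q=x_1x_2$ and $F=(x_1+x_2)^d$.

This proof does not need the values of the $\alpha_{i,j}^{(t)}$. However,
\cite{AC} presents $\SYS(d)$ by means of a closed formula for them, derived from
the theory of 6-j symbols. So that nothing has to be imported from there, we
give an elementary derivation of that formula as well in \S\ref{remaining}.

Several of the ingredients have appeared elsewhere. The operators $\mathcal N_i$
of~\cite[\S8]{AC} are multiples of spectral projections, and the fact that
$\sigma_{x_1x_2,z(s)}$ is diagonal with entries $s_\ell$ is deduced
in~\cite[\S9.2]{AC} once the classification is complete. We reverse this order.
Specialising to $x_1x_2$ is an instance of restriction to a Cartan subalgebra,
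as used by Panyushev~\cite[\S2]{Panyushev} to study Kirillov's family
algebras~\cite{Kirillov}. Up to scale, our operators $T_k$ are the diagonal
tensor operators of spin physics (see the survey~\cite{Siminovitch}), and
Lemma~\ref{key} is a form of the known fact that their Berezin symbols are
Legendre polynomials (see~\cite{RS}). The resulting change of basis is the one
between Bernstein and Legendre polynomials, studied by Farouki~\cite{Farouki}.
Finally, the use of generating functions for traces in \S\ref{remaining} goes
back to Schwinger~\cite{Schwinger}. Our contribution is to assemble these into a
direct proof.

\section{Sign sequences and involutors}\label{signs}

\subsection{}
We retain the notation of~\cite[\S3]{AC}.

\begin{Definition}\rm
A sign sequence is a vector $s=(s_0,\dots,s_d)\in\{\pm1\}^{d+1}$ such that
$s_{d-\ell}=(-1)^d\,s_\ell$ for all $\ell$.
\end{Definition}

Put $m_\ell=\frac12$ if $2\ell=d$, and $m_\ell=1$ otherwise. For a sign sequence
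$s$ and $0\le i\le n$, define
\begin{equation}\label{zformula}
\begin{aligned}
z_i(s)={}&\frac{d!\,(2d-4i+1)!}{2^{2i-1}\,(d-2i)!^2}\\
&\times\sum\frac{s_\ell\,m_\ell\,(-1)^q\,(d-2e)!\,(d-i-e)!}
{(2d-2i-2e+1)!\,(i-e)!\,p!\,q!\,(\ell-p)!\,(d-\ell-q)!}\,,
\end{aligned}
\end{equation}
the sum being over the integers $e,\ell,p,q$ with
\[ 0\le e\le i,\quad 0\le\ell\le n,\quad 0\le p\le\ell,\quad
0\le q\le d-\ell,\quad p+q=d-2e. \]

\begin{Theorem}[Abdesselam--Chipalkatti]\label{main}\sl
The map $s\mapsto z(s)=(z_0(s),\dots,z_n(s))$ is a bijection from the set of
sign sequences onto the set of involutors. In particular, there are exactly
$2^{n+1}$ involutors.
\end{Theorem}

\subsection{}
The proof will explain (\ref{zformula}) as follows. For any
$s\in\complex^{d+1}$, form the Bernstein polynomial
\[ B_s(\xi)=\sum_{\ell=0}^d s_\ell\,\beta_\ell(\xi),\qquad\text{where}\quad
\beta_\ell(\xi)=\frac1{2^d}\binom d\ell(1+\xi)^\ell(1-\xi)^{d-\ell}. \]
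If $s$ is a sign sequence and $k=d-2i$, then $z_i(s)$ is $\binom{2k}k$ times the
coefficient of $L_k$ in $B_s$.

For instance, $s=(+,-,+,-,+)$ gives
$B_s=\xi^4=\frac8{35}L_4+\frac47L_2+\frac15L_0$. Multiplying the coefficients by
$70,6,1$, we get $(16,\frac{24}7,\frac15)$, which is the geometric involutor for
quartics found in~\cite{AC}.

\section{Proof of the main theorem}\label{proof}

\subsection{}
For $s\in\complex^{d+1}$, let $\diag(s)$ be the operator on $S_d$ which
multiplies $x_1^{d-\ell}x_2^\ell$ by $s_\ell$. These operators form an algebra
$\cD$. For $\epsilon=\pm1$, let $\cD^\epsilon$ be the subspace defined by
$s_{d-\ell}=\epsilon\,s_\ell$ for all $\ell$.

Define the {\sl symbol} of an operator by applying it to $(x_1+x_2)^d$, and
restricting the result to the line
\begin{equation}\label{line}
x_1=\tfrac12(1-\xi),\qquad x_2=\tfrac12(1+\xi).
\end{equation}
The symbol of $\diag(s)$ is $B_s$. Since a form of order $d$ is determined by
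its restriction to this line, the symbol is a linear isomorphism from $\cD$ onto
the space of polynomials in $\xi$ of degree at most $d$. As
$\beta_{d-\ell}(\xi)=\beta_\ell(-\xi)$, it takes $\cD^+$ onto the even
polynomials and $\cD^-$ onto the odd ones.

For $0\le k\le d$, define $T_k:S_d\to S_d$ by $T_k(F)=(x_1^kx_2^k,F)_k$.

\begin{Lemma}\label{key}\sl
The operator $T_k$ lies in $\cD$, and its symbol is $\binom{2k}k^{-1}L_k$.
Consequently, the $T_k$ with $(-1)^k=\epsilon$ form a basis of $\cD^\epsilon$.
\end{Lemma}

\demo
By (\ref{transv}), $T_k$ is a linear combination of the operators
$x_1^ix_2^{k-i}\,\partial_1^i\partial_2^{k-i}$, each of which is diagonal. By
(\ref{power}),
\[ T_k\big((x_1+x_2)^d\big)
=\frac{k!}{(2k)!}\,(x_1+x_2)^{d-k}\,(\partial_1-\partial_2)^k\,(x_1x_2)^k. \]
On the line (\ref{line}) we have $x_1+x_2=1$, $x_1x_2=-\frac14(\xi^2-1)$ and
$\partial_1-\partial_2=-2\,\frac d{d\xi}$. Hence the symbol is
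\[ \frac{k!}{(2k)!}\,\frac1{2^k}\,\frac{d^k}{d\xi^k}(\xi^2-1)^k
=\frac{k!^2}{(2k)!}\,L_k(\xi). \]
The last assertion follows because $L_k$ has degree $k$ and parity $(-1)^k$.
\qed

\subsection{}\label{expansion.proof}
Let $\epsilon=(-1)^d$. The operators $T_{d-2j}$ and $T_{d-2i}$ lie in
$\cD^\epsilon$, so their product lies in $\cD^+$. By the lemma, it has a unique
expansion
\begin{equation}\label{product}
T_{d-2j}\,T_{d-2i}=\sum_{t=0,2,\dots,2n}\alpha_{i,j}^{(t)}\,T_t .
\end{equation}
This is (\ref{expansion}) for $Q=x_1x_2$. Both sides of (\ref{expansion}) are
equivariant and homogeneous of degree $2(d-i-j)$ in $Q$, and every $Q$ with
$\Delta\ne0$ is a scalar multiple of an $SL_2$-translate of $x_1x_2$. This
proves Proposition~\ref{expansion.prop}. \qed

\subsection{The classification}\label{classification}
By the lemma, the equation
\begin{equation}\label{zs}
\sum_{i=0}^n z_i\,T_{d-2i}=\diag(s)
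\end{equation}
defines a bijection between vectors $z\in\complex^{n+1}$ and vectors
$s\in\complex^{d+1}$ with $s_{d-\ell}=(-1)^ds_\ell$. Squaring it, we get
\[ \sum_{t=0,2,\dots,2n}\Big(\sum_{i,j}\alpha_{i,j}^{(t)}\,z_iz_j\Big)\,T_t
=\diag(s_0^2,\dots,s_d^2). \]
The $T_t$ are linearly independent, and $T_0$ is the identity. Therefore $z$
solves $\SYS(d)$ if and only if every $s_\ell^2$ equals $1$, that is, if and
only if $s$ is a sign sequence.

\subsection{The formula}
It remains to solve (\ref{zs}) for $z$. Let $k=d-2i$. Take symbols on both sides
and pair them with $L_k$. By the lemma and orthogonality,
\begin{equation}\label{zintegral}
z_i=\frac{(2k+1)!}{k!^2}\,\langle B_s,L_k\rangle
=\frac{2\,(2k+1)!}{k!^2}\sum_{\ell=0}^n
s_\ell\,m_\ell\,\langle\beta_\ell,L_k\rangle .
\end{equation}
For the second equality, note that replacing $\ell$ by $d-\ell$ multiplies both
$s_\ell$ and $\langle\beta_\ell,L_k\rangle$ by $(-1)^d$. Now expand
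\[ \beta_\ell=\frac{d!}{2^d}\,\sum_{p=0}^{\ell}\,\sum_{q=0}^{d-\ell}
\frac{(-1)^q\;\xi^{p+q}}{p!\,q!\,(\ell-p)!\,(d-\ell-q)!}\,. \]
Only the terms with $p+q=d-2e$ and $0\le e\le i$ contribute to
(\ref{zintegral}), and for these (\ref{moment}) reads
\[ \langle\xi^{d-2e},L_{d-2i}\rangle
=\frac{2^{d-2i}\,(d-2e)!\,(d-i-e)!}{(i-e)!\,(2d-2i-2e+1)!}\,. \]
Substituting the last two displays into (\ref{zintegral}) gives
(\ref{zformula}), term for term. Theorem~\ref{main} is proved. \qed

\section{Remaining computations}\label{remaining}
In this section we check that the constants in Proposition~\ref{expansion.prop}
have the values assigned to them in~\cite{AC}.

\subsection{}
For integers $0\le a,b,c\le d$ with even sum, write
\[ g=\tfrac12(a+b+c),\qquad A=g-a,\qquad B=g-b,\qquad C=g-c. \]
Thus $A+B+C=g$. All sums below run over the integers for which every factorial
has a nonnegative argument.

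\begin{Proposition}\label{closed}\sl
Let $(a,b,c)=(d-2j,d-2i,t)$. If $A,B,C\ge0$, then
$\alpha_{i,j}^{(t)}=(-1)^{d+g}P_1P_2P_3$, where
\[ P_1=\frac{a!^3\,b!^3\,(d-a)!\,(d-b)!}{(2a)!\,(2b)!\,d!},\qquad
P_2=\frac{(2c+1)!\;g!\,(2A)!\,(2B)!\,(2C)!}{c!\,(d+c+1)!\,(2g+1)!\,A!\,B!\,C!},
\]
\[ \begin{aligned}
P_3=\sum_\nu(-1)^\nu(\nu+1)!\,\big[&(\nu-2g)!\,(\nu-d-a)!\,(\nu-d-b)!\,
(\nu-d-c)!\\
&(d+b+c-\nu)!\,(d+a+c-\nu)!\,(d+a+b-\nu)!\,\big]^{-1}.
\end{aligned} \]
Otherwise $\alpha_{i,j}^{(t)}=0$.
\end{Proposition}

These are the factors $P_1,P_2,P_3$ of the number $\omega(a,b;b,a;c)$
in~\cite[\S7.4]{AC}. The sign $(-1)^{d+a+b+C}$ used there equals $(-1)^{d+g}$,
since $a+b$ and $c$ are even. The condition $A,B,C\ge0$ is the range
$2|i-j|\le t\le2(d-i-j)$ of~\cite[\S2.2]{AC}.

\subsection{}
We need one classical identity. Assuming $A,B,C\ge0$, put
\[ \rho_h=\frac{(-1)^h}{(A+h)!\,(A-h)!\,(B+h)!\,(B-h)!\,(C+h)!\,(C-h)!},
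\qquad R(y)=\sum_h\rho_h\,y^h. \]

\begin{Lemma}\label{saal}\sl We have
\[ \sum_m\frac{(g-m)!\;(2-y-y^{-1})^m}{(2m)!\,(A-m)!\,(B-m)!\,(C-m)!}
=a!\,b!\,c!\;R(y). \]
In particular, $a!\,b!\,c!\,R(1)=g!/(A!\,B!\,C!)$.
\end{Lemma}

\demo
This is a restatement of the Pfaff--Saalsch\"utz sum~\cite[Theorem 2.2.6]{AAR},
\[ \sum_{r=0}^N\frac{(-N)_r\,(\lambda)_r\,(\mu)_r}
{r!\,(\eta)_r\,(1+\lambda+\mu-\eta-N)_r}
=\frac{(\eta-\lambda)_N\,(\eta-\mu)_N}{(\eta)_N\,(\eta-\lambda-\mu)_N}, \]
where $(x)_r=x(x+1)\cdots(x+r-1)$. Indeed, by symmetry it suffices to compare
the coefficients of $(-y)^h$ for $0\le h\le\min(A,B,C)$. In $(2-y-y^{-1})^m$
this coefficient is $\binom{2m}{m+h}$. Put $m=h+r$, and take
$(N,\lambda,\mu,\eta)=(C-h,\,h-A,\,h-B,\,2h+1)$. The coefficient on the left
becomes
\[ \frac{(g-h)!}{(2h)!\,(A-h)!\,(B-h)!\,(C-h)!}\cdot
\frac{(A+h+1)_{C-h}\,(B+h+1)_{C-h}}{(2h+1)_{C-h}\,(A+B+1)_{C-h}}, \]
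which is $a!\,b!\,c!\,(-1)^h\rho_h$. \qed

\subsection{Proof of Proposition~\ref{closed}}
Put $\kappa_k=\binom dk\binom{2k}k$ and $H_k=\kappa_kT_k$. We will calculate
$\tr(H_aH_bH_c)$ for all $0\le a,b,c\le d$ with even sum.

For a linear form $u$, consider the derivation
$N_u=u\,(u_1\partial_2-u_2\partial_1)$. It sends a linear form $v$ to $[uv]\,u$,
where $[uv]=u_1v_2-u_2v_1$. Thus $\exp N_u$ acts on forms by the unimodular
substitution $v\mapsto v+[uv]\,u$. Since
$N_u^k=u^k(u_1\partial_2-u_2\partial_1)^k$, formula (\ref{power}) gives
\[ (\exp N_u)\,F=\sum_{k=0}^d\binom dk\,(u^{2k},F)_k\qquad(F\in S_d). \]
Hence $H_k$ is the coefficient of $(u_1u_2)^k$ in $\exp N_u$. It follows that
$\tr(H_aH_bH_c)$ is the coefficient of
\[ \mathfrak m=(u_1u_2)^a\,(v_1v_2)^b\,(w_1w_2)^c \]
in the trace of $M=\exp N_u\,\exp N_v\,\exp N_w$ on $S_d$.

Write $X=[vw]$, $Y=[wu]$, $Z=[uv]$. On $S_1$ we have $\tr N_u=0$,
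$\tr(N_uN_v)=-Z^2$ (and similarly for the other pairs), and
$\tr(N_uN_vN_w)=XYZ$. So $M|_{S_1}$ has determinant $1$ and trace $2+\tau$,
where $\tau=XYZ-X^2-Y^2-Z^2$. Therefore
\begin{equation}\label{molien}
\sum_{e\ge0}\tr(M|_{S_e})\,y^e=\frac1{\det(1-yM|_{S_1})}
=\frac1{(1-y)^2-y\tau}=\sum_{r\ge0}\frac{y^r\,\tau^r}{(1-y)^{2r+2}}\,.
\end{equation}

The only monomial in $X,Y,Z$ which can have the same degrees in $u,v,w$ as
$\mathfrak m$ is $X^{2A}Y^{2B}Z^{2C}$. Thus $\tr(H_aH_bH_c)=0$ unless
$A,B,C\ge0$, which we now assume. This monomial arises from $\tau^r$ by choosing
the term $XYZ$ an even number $2m$ of times, and then $r=g-m$. By the
multinomial theorem and Lemma~\ref{saal}, its coefficient in (\ref{molien}) is
\[ a!\,b!\,c!\;\frac{(-y)^g\,R(y)}{(1-y)^{2g+2}}\,. \]
By the binomial theorem, the coefficient of $\mathfrak m$ in
$X^{2A}Y^{2B}Z^{2C}$ is
\[ \sum_h(-1)^{g+h}\binom{2A}{A+h}\binom{2B}{B+h}\binom{2C}{C+h}
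=(-1)^g\,(2A)!\,(2B)!\,(2C)!\;R(1). \]
Multiply these two expressions, insert the value of $R(1)$, and extract the
coefficient of $y^d$. Since $\rho_{-h}=\rho_h$, the result is
\begin{equation}\label{triple}
\tr(H_aH_bH_c)=\frac{g!\,(2A)!\,(2B)!\,(2C)!}{A!\,B!\,C!}
\sum_h\rho_h\binom{d+g+h+1}{2g+1}.
\end{equation}

Taking one of the three indices to be zero, we see that $\tr(H_tH_c)=0$ for
distinct even $t$ and $c$, and that
$\tr(H_c^2)=\binom{2c}c\binom{d+c+1}{2c+1}$. Now let $a=d-2j$, $b=d-2i$,
multiply (\ref{product}) by $T_c$, and take traces:
\[ \alpha_{i,j}^{(c)}
=\frac{\kappa_c}{\kappa_a\kappa_b}\,\frac{\tr(H_aH_bH_c)}{\tr(H_c^2)}
=P_1\,\frac{(2c+1)!}{c!\,(d+c+1)!}\,\tr(H_aH_bH_c). \]
The substitution $\nu=d+g+h$ turns the sum in (\ref{triple}) into
$(-1)^{d+g}P_3/(2g+1)!$, and the remaining factors make up $P_1P_2$. \qed

\smallskip

For instance, let $d=6$ and $a=b=c=2$. Then $\kappa_2=90$, $\tr(H_2^2)=756$ and
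$\tr(H_2^3)=3564$. Hence $\alpha_{2,2}^{(2)}=\frac{11}{210}$, in agreement with
the system $\SYS(6)$ displayed in~\cite[\S2.2]{AC}.

\end{document}
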